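\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\U{\mathbb{U}}
\def\Fbar{\bar F}
\newcommand{\Rinf}{\mathcal R_\infty}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\ainv}{a^{\leftarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{A Short Proof of the Extremal Speeds of Killed Branching Random Walks with Heavy-Tailed Displacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
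\maketitle

\begin{abstract}
Samanta and Roy determined the cloud, burst and sustainable speeds of a heavy-tailed branching random walk killed below a superlinear barrier. We give a short, self-contained proof of their theorem under the same hypotheses.

The proof rests on one estimate, obtained by induction, for the probability that the running maximum of an iid sequence stays between two lines. The estimate yields an inequality $\alpha\le\beta(1-\beta)$ between lower and upper growth rates, which contains all three upper bounds. Its uniformity in the slope also settles the critical case behind the almost sure lower bounds, and replaces the special-chain argument of the original proof. A single embedded tree then gives all the lower bounds, and shows in addition that the burst and sustainable speeds are attained.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

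Let the particles of a supercritical Galton--Watson tree make independent heavy-tailed steps, and let $a(n)$ be the rough size of the largest step made in generation $n$. Remove every particle of generation $n$ that lies below $a(n/m)$, along with its progeny. Samanta \cite{S} showed that the threshold for survival is $m=4$. For $m>4$, Samanta and Roy \cite{SR} found how fast the surviving population moves on the scale $a$: almost surely on survival,
\[
s_{\rm cloud}=s_{\rm burst}=\frac{1+\sqrt{1-4/m}}{2},
\qquad s_{\rm sust}=\frac14 .
\]

Their proof uses three separate analyses of the record displacements along a path. One bounds the cloud speed, a second, taken from \cite{S}, bounds the sustainable speed, and a third shows that the process cannot survive while remaining marginal. We obtain all three conclusions from one elementary estimate, Lemma~\ref{lem:wedge}, without keeping track of record times.

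\subsection{Model and main results}

We keep the notation of \cite{SR}. The Galton--Watson tree $\T$ has root $\rho$, and its offspring variable $\xi$ always satisfies
\begin{equation}
\mu:=\E[\xi]\in(1,\infty).\tag{GW1}\label{GW1}
\end{equation}
For the lower bounds we also need
\begin{equation}
\E[\xi^2]<\infty.\tag{GW2}\label{GW2}
\end{equation}
A vertex $v$ of generation $|v|=n$ has ancestral line $\rho=v_0\prec v_1\prec\cdots\prec v_n=v$. The displacements $X_v$, $v\ne\rho$, are iid copies of a real variable $X$, independent of $\T$, and the position of $v$ is $S(v):=X_{v_1}+\cdots+X_{v_n}$. The tree and the displacements up to generation $t$ generate the $\sigma$-field $\cF_t$.

Put $\Fbar(x):=\P(X\ge x)$. The scale $a:(0,\infty)\to(0,\infty)$ is strictly increasing and satisfies, as $t\to\infty$,
\begin{align}
a(t)/t&\longrightarrow\infty,\tag{C1}\label{C1}\\
\log_\mu\Fbar(a(t))&=-t+o(t),\tag{C2}\label{C2}\\
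\log_\mu\Fbar\bigl(a(t/r)/t\bigr)&=-t/r+o(t)\qquad\text{for each }r>0.\tag{C3}\label{C3}
\end{align}
Its generalised inverse $\ainv(x):=\inf\{t>0:a(t)\ge x\}$ maps $\R$ to $[0,\infty)$. We use only that $\ainv$ is non-decreasing and that $\ainv(a(t))=t$. In particular,
\begin{equation}\label{eq:tail-inverse}
\P(\ainv(X)>y)\le\Fbar(a(y)),\qquad y>0.
\end{equation}

The barrier is $b_n:=a(n/m)$. Call $v$ \emph{alive} if $S(v_j)\ge b_j$ for $1\le j\le|v|$. Let $\mathcal A_n$ be the set of alive vertices of generation $n$, and $M_n$ the largest of their positions. A \emph{ray} $\zeta=(\zeta_n)_{n\ge0}$ is an infinite line of descent from the root. The rays consisting of alive vertices are called \emph{surviving} and form the set $\Rinf$. On the survival event $\cS:=\{\Rinf\neq\varnothing\}$, the three speeds are
\begin{gather*}
s_{\rm cloud}:=\limsup_{n\to\infty}\frac{\ainv(M_n)}{n},\\
s_{\rm burst}:=\sup_{\zeta\in\Rinf}\limsup_{n\to\infty}\frac{\ainv(S(\zeta_n))}{n},
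\qquad
s_{\rm sust}:=\sup_{\zeta\in\Rinf}\liminf_{n\to\infty}\frac{\ainv(S(\zeta_n))}{n}.
\end{gather*}
By definition $s_{\rm burst}\le s_{\rm cloud}$. For $m>4$ let
\[
\gamma=\gamma(m):=\frac{1+\sqrt{1-4/m}}2,
\qquad\text{so that}\qquad \gamma(1-\gamma)=\frac1m .
\]
The following is \cite[Theorem~1.1]{SR}. Its three additional assumptions are listed in Section~\ref{sec:assumptions}.

\begin{theorem}[Extremal speeds; Samanta and Roy]\label{thm:main}
Let $m>4$. Under \eqref{GW1} and \eqref{C1}--\eqref{C3}, the bounds
\[
s_{\rm cloud}\le\gamma(m),\qquad s_{\rm burst}\le\gamma(m),\qquad s_{\rm sust}\le\frac14
\]
hold almost surely on $\cS$. When \eqref{GW2} and Assumptions~\ref{ass:L}--\ref{ass:BJ} are also in force,
\[
\P\Bigl(s_{\rm cloud}=s_{\rm burst}=\gamma(m),\ \ s_{\rm sust}=\frac14\ \Big|\ \cS\Bigr)=1 .
\]
\end{theorem}

We prove the lower bounds in a more precise form. The cases $\beta=\gamma$ and $\beta=1/2$ are the ones needed for Theorem~\ref{thm:main}.

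\begin{theorem}[Rays with prescribed rates]\label{thm:rays}
Under all the hypotheses of Theorem~\ref{thm:main}, we have $\P(\cS)>0$. For each fixed $\beta\in[1/2,\gamma]$, almost surely on $\cS$ there is a surviving ray $\zeta$ with
\[
\limsup_{n\to\infty}\frac{\ainv(S(\zeta_n))}{n}=\beta,
\qquad
\liminf_{n\to\infty}\frac{\ainv(S(\zeta_n))}{n}=\beta(1-\beta).
\]
\end{theorem}

\subsection{The mechanism behind the speeds}\label{sec:mechanism}

In the coordinate $\ainv$, a displacement has an exponential tail, and a sum is to first order no larger than its largest term. We therefore first study a model with no sums and no killing. Give the vertices $v\neq\rho$ iid non-negative \emph{marks} $Y_v$, independent of $\T$, such that for some $C_0<\infty$,
\begin{equation}\label{eq:exp-tail}
\P(Y>y)\le C_0\,\mu^{-y},\qquad y\in\R .
\end{equation}
Write $Y^*(v):=\max_{1\le j\le|v|}Y_{v_j}$ for the running maximum. By a \emph{subtree} we mean a subset of $\T$ that is closed under taking ancestors. Each ray is a subtree, and so is the set of alive vertices. The lower and upper rates of an infinite subtree $\U$ are
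\[
\alpha(\U):=\liminf_{v\in\U,\ |v|\to\infty}\frac{Y^*(v)}{|v|},
\qquad
\beta(\U):=\limsup_{v\in\U,\ |v|\to\infty}\frac{Y^*(v)}{|v|}.
\]

Here is the heuristic relation between them. Suppose that a running maximum stays between the lines of slopes $\alpha<\beta$ up to time $n$. It needs a mark above $\alpha n$, which cannot arrive before time $\alpha n/\beta$. Repeating this argument at time $\alpha n/\beta$, and so on, suggests a probability of about $\mu^{-cn}$, where
\begin{equation}\label{eq:c}
c=c(\alpha,\beta):=\alpha\sum_{i\ge0}\Bigl(\frac\alpha\beta\Bigr)^i=\frac{\alpha\beta}{\beta-\alpha}.
\end{equation}
Touching the upper line at time $n$ costs a further factor $\mu^{-\beta n}$, and about $\mu^n$ paths are available. Since
\begin{equation}\label{eq:identity}
1-c-\beta=\frac{\beta(1-\beta)-\alpha}{\beta-\alpha},
\end{equation}
such paths should exist only if $\alpha\le\beta(1-\beta)$. This is confirmed by the next theorem.

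\begin{theorem}[Restriction on the two rates]\label{thm:parabola}
Assume \eqref{GW1} and \eqref{eq:exp-tail}. Almost surely, every infinite subtree $\U$ satisfies $\beta(\U)\le1$ and
\[
\alpha(\U)\le\beta(\U)\bigl(1-\beta(\U)\bigr).
\]
\end{theorem}

Both constants in Theorem~\ref{thm:main} come from the parabola $\beta(1-\beta)$. Its maximum is $1/4$, and it is at least $1/m$ exactly on $[1-\gamma,\gamma]$. For the lower bounds we need a finer statement at the left endpoint, with an error $O(1)$ in place of $o(n)$. It is the counterpart for marks of \cite[Theorem~1.8]{SR}.

\begin{theorem}[Bounded deficits]\label{thm:deficit}
Assume \eqref{GW1} and \eqref{eq:exp-tail}. Let $0<\lambda<1/2$ and $\alpha:=\lambda(1-\lambda)$. There is a constant $K_1>0$ such that, almost surely, every ray $\zeta$ with $Y^*(\zeta_n)>\alpha n$ for all large $n$ satisfies
\[
Y_{\zeta_n}>\lambda n-K_1\qquad\text{for infinitely many }n.
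\]
\end{theorem}

\subsection{Assumptions}\label{sec:assumptions}

The remaining hypotheses are those of \cite{SR}. They are used only in Section~\ref{sec:lower}.

\begin{assumption}[Left tail]\label{ass:L}
For each $\varepsilon>0$,
\begin{equation}\tag{$L_m^*$}\label{Lstar}
\sum_{n\ge2}n\,\P\bigl(X<-\varepsilon\, b_{n-1}/n\bigr)<\infty .
\end{equation}
\end{assumption}

\begin{assumption}[Calibration]\label{ass:CAL}
For some constants $0<c_*\le C_*<\infty$ and all large $t$,
\begin{equation}\tag{CAL}\label{CAL}
c_*\mu^{-t}\le\Fbar(a(t))\le C_*\mu^{-t}.
\end{equation}
\end{assumption}

\begin{assumption}[One big jump]\label{ass:BJ}
For some integer $L\ge1$, with $X_1,X_2,\ldots$ iid copies of $X$,
\begin{equation}\tag{BJ}\label{BJ}
\sum_{n>L}\mu^n\,\P\Bigl(X_1+\cdots+X_n\ge b_n,\ \max_{i\le n}X_i<b_{n-L}\Bigr)<\infty .
\end{equation}
\end{assumption}

Examples with regularly varying and log-Weibull right tails are given in \cite[Section~1.3]{SR}.

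\subsection{Comparison with literature}

The three notions of speed originate in the work of Lyons and Pemantle \cite{LP} and Benjamini and Peres \cite{BP}; see \cite{GH} for a recent study of them for invariant processes. Killing at a barrier was considered for light tails in \cite{BLSW}. Maxima of heavy-tailed branching random walks without killing were studied by Durrett \cite{D} and Gantert \cite{G}.

The closest works are \cite{S} and \cite{SR}, and we take several ideas from them. The plan for the lower bounds is that of \cite{SR}: find infinitely many jumps of bounded deficit, start an embedded tree from each, and conclude by martingale convergence. Our checkpoint times are a closed-form variant of the accelerating times of \cite{SR}. The design of the embedded tree, including the way it absorbs negative steps, comes from \cite{S}, where it is traced to \cite{G}. The geometric series in \eqref{eq:c} has a deterministic counterpart in the extinction proof of \cite{S}. The second-moment criterion for survival in a varying environment is classical \cite{A,L}.

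What is new is Lemma~\ref{lem:wedge}, its consequence Theorem~\ref{thm:parabola}, and the derivation of Theorem~\ref{thm:deficit} by a small change of slope. These replace the restriction on new maxima times and the special chains of \cite{SR}, as well as the appeal to \cite{S}. Moreover, one embedded tree does the work of three constructions in \cite{SR}: the proper start, the accelerating tree and the restart above a higher barrier. No result of \cite{S} or \cite{SR} is assumed.

After an outline in Section~\ref{sec:strategy}, we prove Theorem~\ref{thm:parabola} and the upper bounds in Section~\ref{sec:upper}. Theorems~\ref{thm:deficit} and~\ref{thm:rays} and the lower bounds follow in Section~\ref{sec:lower}. Section~\ref{sec:discussion} collects some remarks, and the appendix contains two known computations.

\section{Strategy of proofs}\label{sec:strategy}

\noindent\textbf{Confined maxima and the upper bounds.}
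We show by induction that a running maximum stays between $\alpha j$ and $\beta j-K$ up to time $n$ with probability $O(n^{-2}\mu^{-cn})$, locally uniformly in $\beta$. A large offset $K$ absorbs all the constants in the induction. Borel--Cantelli then gives Theorem~\ref{thm:parabola}. We apply it to the alive vertices to bound $s_{\rm cloud}$, and to single rays to bound $s_{\rm sust}$.

\medskip
\noindent\textbf{A change of slope and bounded deficits.}
Consider a ray that stays between $\alpha n$ and $\lambda n-K-1$ for ever. It lies below the line $(\lambda-1/N)n-K$ up to time $N$, and by Theorem~\ref{thm:parabola} it must cross that line later. A first crossing at time $n$ has probability $O(n^{-2})$, uniformly in $N$. So such a ray exists with probability $O(1/N)$, and $N$ is arbitrary.

\medskip
\noindent\textbf{One embedded tree for the lower bounds.}
From a jump of bounded deficit we follow the descendants that make a large jump at each checkpoint $t_j$, where $t_{j+1}/t_j\to r$. The growth between two checkpoints pays for a jump of about $a(t_j-t_{j-1})$. The resulting rays have upper rate $\beta=1-1/r$ and lower rate $\beta/r=\beta(1-\beta)$. The initial deficit costs only a constant factor in the mean population.

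\section{Geometry of Running Maxima}\label{sec:upper}

\subsection{The confinement estimate}

Assume \eqref{GW1} and \eqref{eq:exp-tail}. Let $0<\alpha<\beta$, $K>0$ and $T\in\N=\{1,2,\ldots\}$. A vertex $v$ is \emph{$(\alpha,\beta,K,T)$-confined} if
\[
\alpha j<Y^*(v_j)\le\beta j-K\qquad\text{for all }T\le j\le|v| .
\]
For iid marks $Y_1,Y_2,\ldots$ with running maximum $Y_j^*$, the corresponding probability is
\[
p_n:=\P\bigl(\alpha j<Y_j^*\le\beta j-K\text{ for all }T\le j\le n\bigr).
\]

\begin{lemma}[Confinement estimate]\label{lem:wedge}
Let $\alpha>0$ and let $I\subset(\alpha,\infty)$ be compact. There is $K>0$ such that, for every $T\in\N$, there is $B<\infty$ with
\begin{equation}\label{eq:wedge}
p_n\le B\,n^{-2}\mu^{-cn}\qquad\text{for all }n\ge1\text{ and }\beta\in I,
\end{equation}
where $c=\alpha\beta/(\beta-\alpha)$.
\end{lemma}

\begin{proof}
Since $c>\alpha$ and $I$ is bounded, we can choose $K\ge\max I$ so large that
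\begin{equation}\label{eq:K}
C_0\Bigl(\frac\beta\alpha\Bigr)^2\,\frac{\mu^{-c(K/\beta-1)}}{1-\mu^{-c}}\le1
\qquad\text{for all }\beta\in I .
\end{equation}
Fix $T$. Since $p_n\le1$ and $c$ is bounded on $I$, we can choose $B$ so that \eqref{eq:wedge} holds for $n\le T\max I/\alpha$. We treat larger $n$ by induction.

For such $n$, the event defining $p_n$ implies $Y_T^*\le\beta T<\alpha n<Y_n^*$. Hence $Y_{k+1}>\alpha n$ for some $T\le k<n$. The upper constraint at time $k+1$ gives $\alpha n<\beta(k+1)-K$, that is,
\[
k>k_0:=\frac{\alpha n}{\beta}+\frac K\beta-1\ \ge\ \frac{\alpha n}\beta .
\]
The constraints up to time $k$ are independent of $Y_{k+1}$. A union bound and the induction hypothesis therefore give
\[
p_n\le C_0\mu^{-\alpha n}\sum_{k_0<k<n}p_k
\le C_0\mu^{-\alpha n}\,B\Bigl(\frac{\beta}{\alpha n}\Bigr)^2\frac{\mu^{-ck_0}}{1-\mu^{-c}} .
\]
Since $\alpha+c\alpha/\beta=c$, the last expression is $Bn^{-2}\mu^{-cn}$ times the left side of \eqref{eq:K}.
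\end{proof}

The expected number of vertices in generation $n+1$ with a confined parent and a mark above $y$ is $\mu^{n+1}p_n\P(Y>y)$. Thus, with $K$ and $B$ as in the lemma, for every $y\in\R$,
\begin{equation}\label{eq:exit}
\P\left(\begin{array}{c}\text{some $(\alpha,\beta,K,T)$-confined vertex of}\\
\text{generation $n$ has a child $w$ with $Y_w>y$}\end{array}\right)
\le \mu C_0B\,n^{-2}\mu^{(1-c)n-y}.
\end{equation}
We also use the following fact. For any subtree $\U$, $x>0$ and $d\ge0$,
\begin{equation}\label{eq:max}
\begin{gathered}
\text{if } Y_w\le x|w|-d\text{ for all but finitely many }w\in\U,\\
\text{then } Y^*(v)\le x|v|-d\text{ for all but finitely many }v\in\U .
\end{gathered}
\end{equation}
Indeed, the finitely many exceptional marks lie below $x|v|-d$ once $|v|$ is large, and each generation is finite.

\begin{proof}[Proof of Theorem~\ref{thm:parabola}]
For $x>1$ we have $\sum_n\mu^n\P(Y>xn)<\infty$. By \eqref{eq:max} with $\U=\T$, it follows that almost surely every infinite subtree has upper rate at most $1$.

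Next consider rationals $0<\alpha<\beta$ and $x>0$ such that
\begin{equation}\label{eq:triple}
\alpha\beta>(1-x)(\beta-\alpha),
\end{equation}
which means $1-c-x<0$. Let $K$ be given by Lemma~\ref{lem:wedge} for $I=\{\beta\}$, and let $T\in\N$. By \eqref{eq:exit} with $y=xn$ and Borel--Cantelli, almost surely only finitely many vertices $w$ have an $(\alpha,\beta,K,T)$-confined parent and satisfy $Y_w>x|w|$. We work on the almost sure event where this holds for all the countably many choices of $(\alpha,\beta,x,T)$, and where all upper rates are at most $1$.

Suppose that the rates $\alpha_0,\beta_0$ of some infinite subtree $\U$ satisfy $\alpha_0>\beta_0(1-\beta_0)$. Then $0<\alpha_0\le\beta_0\le1$, and \eqref{eq:triple} holds at $(\alpha,\beta,x)=(\alpha_0,\beta_0,\beta_0)$. By continuity it holds for some rationals with
\[
0<\alpha<\alpha_0,\qquad 0<x<\beta_0<\beta .
\]
By the definition of the rates, for $T$ large every vertex of $\U$ is $(\alpha,\beta,K,T)$-confined. Hence $Y_w\le x|w|$ for all but finitely many $w\in\U$. Now \eqref{eq:max} gives $\beta_0\le x$, a contradiction.
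\end{proof}

\subsection{From marks to positions}

\begin{corollary}\label{cor:positions}
Assume \eqref{GW1} and \eqref{C1}--\eqref{C3}. Almost surely, for every infinite subtree $\U$ there is $\beta_0\in[0,1]$ such that
\[
\liminf_{v\in\U,\ |v|\to\infty}\frac{\ainv(S(v))}{|v|}\le\beta_0(1-\beta_0),
\qquad
\limsup_{v\in\U,\ |v|\to\infty}\frac{\ainv(S(v))}{|v|}\le\beta_0 .
\]
\end{corollary}

\begin{proof}
Put $Y_v:=\ainv(X_v)$, and let $\alpha_0,\beta_0$ be the rates of $\U$ for these marks. For $0<\theta<1$, the marks $\theta Y_v$ satisfy \eqref{eq:exp-tail}, by \eqref{eq:tail-inverse} and \eqref{C2}. Applying Theorem~\ref{thm:parabola} to them and letting $\theta\uparrow1$ along a sequence, we get $\beta_0\le1$ and $\alpha_0\le\beta_0(1-\beta_0)$.

Let $0<x<y$. If $n=|v|$ is large and $Y^*(v)<xn$, then Lemma~\ref{lem:scale} gives
\[
S(v)\le n\,a(xn)<a(yn),
\]
so $\ainv(S(v))\le yn$. Therefore the lower and upper limits in the statement are at most $\alpha_0$ and $\beta_0$, respectively.
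\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Taking $\U$ to be a ray in Corollary~\ref{cor:positions} gives $s_{\rm sust}\le1/4$, because $\beta_0(1-\beta_0)\le1/4$.

On $\cS$ the alive vertices form an infinite subtree, on which $\ainv(S(v))\ge|v|/m$. For this subtree the corollary gives $1/m\le\beta_0(1-\beta_0)$ and $s_{\rm cloud}\le\beta_0$. The first inequality forces $\beta_0\le\gamma$. Hence $s_{\rm burst}\le s_{\rm cloud}\le\gamma$.
\end{proof}

\section{Bounded Deficits and Speeds}\label{sec:lower}

\subsection{Bounded deficits by a change of slope}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
Note that $\alpha<\lambda$. Let $K$ be given by Lemma~\ref{lem:wedge} for $I=[(\alpha+\lambda)/2,\lambda]$, and put $K_1:=K+1$. Let $E_T$ be the event that some ray consists of $(\alpha,\lambda,K+1,T)$-confined vertices. By \eqref{eq:max}, it suffices to prove that $\P(E_T)=0$ for each $T$.

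Fix $T$, and let $B$ be the corresponding constant in Lemma~\ref{lem:wedge}. Take an integer $N\ge T$ so large that
\[
\beta:=\lambda-\frac1N\in I .
\]
In the rest of this proof, ``confined'' means $(\alpha,\beta,K,T)$-confined.

Let $\zeta$ be a ray as in $E_T$. Since $\lambda j-K-1\le\beta j-K$ for $j\le N$, the vertex $\zeta_N$ is confined. On the other hand, the lower rate of $\zeta$ is at least $\lambda(1-\lambda)$. Outside a null event, Theorem~\ref{thm:parabola} shows that its upper rate is then at least $\lambda>\beta$. So there is a last $n\ge N$ for which $\zeta_n$ is confined. The lower constraint still holds at time $n+1$, and therefore
\[
Y^*(\zeta_{n+1})>\beta(n+1)-K>\beta n-K\ge Y^*(\zeta_n).
\]
Thus the confined vertex $\zeta_n$ has a child with a mark above $\beta n-K$.

Since $\beta(1-\beta)<\alpha$, identity \eqref{eq:identity} gives $1-c-\beta<0$. Summing \eqref{eq:exit} with $y=\beta n-K$ over $n\ge N$, we obtain
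\[
\P(E_T)\le\mu^{K+1}C_0B\sum_{n\ge N}n^{-2}.
\]
Neither $K$ nor $B$ depends on $N$. Letting $N\to\infty$ gives $\P(E_T)=0$.
\end{proof}

From now on all the hypotheses of Theorem~\ref{thm:main} are in force, and $\lambda:=1-\gamma$. For $K>0$ and integers $t>K/\lambda$, define the event
\[
H_t(K):=\bigl\{X_v\ge a(\lambda t-K)\text{ for some }v\in\mathcal A_t\bigr\}\in\cF_t .
\]

\begin{corollary}\label{cor:seeds}
There is a constant $K>0$ such that, almost surely on $\cS$, the event $H_t(K)$ occurs for infinitely many $t$.
\end{corollary}

\begin{proof}
The marks $Y_v:=\ainv(X_v)+L$ satisfy \eqref{eq:exp-tail}, by \eqref{eq:tail-inverse} and \eqref{CAL}. The series in \eqref{BJ} is the expected number of vertices $v$ with $|v|>L$ and $S(v)\ge b_{|v|}$ whose ancestral displacements are all below $b_{|v|-L}$. Almost surely there are only finitely many such vertices. So every surviving ray satisfies
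\[
Y^*(\zeta_n)\ge\frac{n-L}m+L>\frac nm=\lambda(1-\lambda)n
\]
for all large $n$. By Theorem~\ref{thm:deficit}, $\ainv(X_{\zeta_n})>\lambda n-K_1-L$ infinitely often. Take $K:=K_1+L$.
\end{proof}

\subsection{From bounded deficits to rays with prescribed rates}

Put $q:=m\lambda=1/\gamma$ and $Q:=m\gamma=1/\lambda$. Then $1<q<2<Q$ and $q+Q=qQ=m$, so that
\begin{equation}\label{eq:quadratic}
m(r-1)-r^2=(r-q)(Q-r),\qquad r\in\R .
\end{equation}

\begin{proposition}[The embedded tree]\label{prop:tree}
Fix $K>0$ and $\beta\in[1/2,\gamma]$. There are $p>0$ and an event $G\in\sigma(\bigcup_t\cF_t)$ such that $\P(G\mid\cF_t)\ge p$ on $H_t(K)$ for all large $t$, and such that on $G$ some surviving ray $\zeta$ satisfies
\begin{equation}\label{eq:rates}
\limsup_{n\to\infty}\frac{\ainv(S(\zeta_n))}{n}\ge\beta,
\qquad
\liminf_{n\to\infty}\frac{\ainv(S(\zeta_n))}{n}\ge\beta(1-\beta).
\end{equation}
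\end{proposition}

\begin{proof}
\emph{Checkpoints and heights.}
Put $r:=1/(1-\beta)\in[2,Q]$. Choose $D>0$ with $c_*\mu^D\ge2$, and put $h:=m(K+Dr)$. Given $t$, let
\[
u_j:=(t-h)q^j+mD(r^j-1),\qquad j\ge0,
\]
and define checkpoints $t_j$ and heights $x_j$ by
\[
t_0:=t,\quad x_0:=\lambda t-K,
\qquad
t_j:=\lfloor u_j\rfloor,\quad x_j:=u_j-u_{j-1}-D\quad(j\ge1).
\]
By the choice of $h$, and by \eqref{eq:quadratic} applied to $q$ and to $r$,
\begin{align*}
mx_0-u_1&=qh-mK-mD(r-1)\ge0,\\
mx_j-u_{j+1}&=mD\,r^{j-1}(r-q)(Q-r)\ge0,\qquad j\ge1 .
\end{align*}
Take $t$ so large that $(q-1)(t-h)\ge h+1$. Then $u_0=t-h\ge1$ and $u_{j+1}-u_j\ge h+1$ for all $j\ge0$. Hence the $t_j$ increase strictly and $x_j\le t_j$. Altogether,
\begin{equation}\label{eq:checkpoints}
t\le t_j<t_{j+1}\le mx_j\le mt_j,\qquad j\ge0 .
\end{equation}
Since $r>q$, we have $u_j\sim mDr^j$ as $j\to\infty$, and so
\begin{equation}\label{eq:limits}
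\frac{x_j}{t_j}\longrightarrow1-\frac1r=\beta,
\qquad
\frac{x_j}{t_{j+1}}\longrightarrow\frac\beta r=\beta(1-\beta).
\end{equation}

\medskip
\noindent\emph{Retained vertices.}
On $H_t(K)$, choose in an $\cF_t$-measurable way a vertex $v\in\mathcal A_t$ with $X_v\ge a(x_0)$. We retain $v$, and we retain a child $w$ of a retained vertex if
\[
X_w\ge
\begin{cases}
a(x_j),&\text{when }|w|=t_j,\\
-b_{t_j-1}/(mt_j),&\text{when }t_j<|w|<t_{j+1}.
\end{cases}
\]
We claim that every retained $w$ with $t_j\le|w|<t_{j+1}$ is alive and has $S(w)\ge a(x_j)$. The ancestor of $w$ in generation $t_j-1$ is alive, by the choice of $v$ if $j=0$ and by induction on $j$ otherwise. Its position is thus at least $b_{t_j-1}$. The next displacement is at least $a(x_j)$. By \eqref{eq:checkpoints}, fewer than $mt_j$ further steps lead to $w$, and together they lose at most $b_{t_j-1}$. Hence $S(w)\ge a(x_j)\ge b_{t_{j+1}}$ throughout the block, which proves the claim.

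Let $G_t$ be the event that $H_t(K)$ occurs and the retained tree is infinite. On $G_t$ this locally finite tree contains an infinite line of descent. By the claim and \eqref{eq:limits}, the corresponding ray is surviving and satisfies \eqref{eq:rates}. We let $G$ be the union of the $G_t$ over all large $t$.

\medskip
\noindent\emph{Survival of the retained tree.}
Given $\cF_t$, each child in generation $n>t$ of a retained vertex is retained independently, with a deterministic probability $\pi_n$. By \eqref{eq:checkpoints} and \eqref{Lstar}, the product of the $\pi_n$ over all generations that are not checkpoints is at least
\[
1-\sum_{j\ge0}mt_j\,\P\Bigl(X<-\frac{b_{t_j-1}}{mt_j}\Bigr)
\ \ge\ 1-m\sum_{n\ge t}n\,\P\Bigl(X<-\frac{b_{n-1}}{mn}\Bigr)\ \ge\ \frac12
\]
for large $t$. Since $x_i\ge t/m$, for large $t$ we may also apply \eqref{CAL} at every checkpoint:
\[
\pi_{t_i}\ge c_*\mu^{-x_i}\ge2\mu^{-(u_i-u_{i-1})},\qquad i\ge1 .
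\]
These bounds telescope. For $t_j\le n<t_{j+1}$, the mean number of retained vertices in generation $n$ is therefore
\[
e_n:=\prod_{k=t+1}^n\mu\pi_k\ \ge\ 2^{j-1}\mu^{n-t-(u_j-u_0)}\ \ge\ 2^{j-1}\mu^{n-t_j-h-1},
\]
where we used $u_0=t-h$ and $u_j\le t_j+1$. Consequently
\[
\sum_{n\ge t}\frac1{e_n}\le\frac{4\mu^{h+2}}{\mu-1}.
\]
The right side does not depend on $t$. Lemma~\ref{lem:second} now gives $p>0$ such that $\P(G_t\mid\cF_t)\ge p$ on $H_t(K)$ for all large $t$.
\end{proof}

\subsection{Proof of the speeds}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Take $K$ from Corollary~\ref{cor:seeds}, and $G$ and $p$ from Proposition~\ref{prop:tree}. By \eqref{C1} and \eqref{C2}, $X$ is unbounded above, so each $H_t(K)$ has positive probability. Hence $\P(\cS)\ge\P(G)>0$.

By L\'evy's zero--one law, $\P(G\mid\cF_t)\to\mathbf 1_G$ almost surely. Almost surely on $\cS$, we have $\P(G\mid\cF_t)\ge p$ for infinitely many $t$. Thus $G$ occurs almost surely on $\cS$, and there is a surviving ray satisfying \eqref{eq:rates}.

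For this ray, Corollary~\ref{cor:positions} provides $\beta_0\ge\beta$ with $\beta_0(1-\beta_0)\ge\beta(1-\beta)$. Since $\beta\ge1/2$, this forces $\beta_0=\beta$. The same corollary then shows that both inequalities in \eqref{eq:rates} are equalities.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Theorem~\ref{thm:rays} with $\beta=\gamma$ gives $s_{\rm cloud}\ge s_{\rm burst}\ge\gamma$ almost surely on $\cS$. With $\beta=1/2$ it gives $s_{\rm sust}\ge1/4$. Together with the upper bounds of Section~\ref{sec:upper}, this proves Theorem~\ref{thm:main}.
\end{proof}

\section{Discussion and future directions}\label{sec:discussion}

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{Extinction.} Corollary~\ref{cor:positions} does not involve $m$, and it shows that survival requires $1/m\le1/4$. It therefore also recovers the extinction theorem of \cite{S} for $m<4$.

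\item \emph{The alive cloud.} Samanta and Roy go on to prove the convergence of $\ainv(M_n)/n$, the growth rate of the alive population and a Gumbel limit. We have not revisited those arguments. They use Sections~3 and~4 of \cite{SR} only through Theorem~\ref{thm:main}, so they can be read directly after the present proof.

\item \emph{Weaker hypotheses.} Assumption~\ref{ass:BJ} enters only in Corollary~\ref{cor:seeds}, where it places the running maximum above $n/m-O(1)$. With an error $o(n)$ instead, a constant offset would no longer close the induction in Lemma~\ref{lem:wedge}. Our argument thus leaves open the question, raised in \cite{SR}, of whether \eqref{BJ} can be relaxed to cover tails of lognormal type.
\end{enumerate}

\appendix
\section{Appendix}

The first lemma is part of \cite[Lemma~A.1]{SR}, and the second is the standard second-moment bound \cite{A,L}. We include their proofs for completeness.

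\begin{lemma}[Separation of scales]\label{lem:scale}
Assume \eqref{C2} and \eqref{C3}, and let $0<x<y$. Then $n\,a(xn)<a(yn)$ for all large $n$.
\end{lemma}

\begin{proof}
By \eqref{C3} with $r=1/y$ and by \eqref{C2}, for large $n$,
\[
\Fbar\bigl(a(yn)/n\bigr)=\mu^{-yn+o(n)}<\mu^{-xn+o(n)}=\Fbar(a(xn)).
\]
As $\Fbar$ is non-increasing, $a(yn)/n>a(xn)$.
\end{proof}

\begin{lemma}[Survival in a varying environment]\label{lem:second}
Assume \eqref{GW1} and \eqref{GW2}, and put $\nu:=\E[\xi(\xi-1)]$. Start from one retained vertex in generation $t$. Retain each child in generation $n>t$ of a retained vertex independently with probability $\pi_n>0$, and put $e_n:=\prod_{k=t+1}^n\mu\pi_k$. Then the retained tree is infinite with probability at least
\[
\Bigl((1+\nu)\sum_{n\ge t}\frac1{e_n}\Bigr)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $Z_n$ count the retained vertices of generation $n$, so that $Z_t=1$ and $\E Z_n=e_n$. Splitting ordered pairs according to whether they have the same parent gives
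\[
\E[Z_{n+1}(Z_{n+1}-1)]=(\mu\pi_{n+1})^2\,\E[Z_n(Z_n-1)]+\nu\pi_{n+1}^2e_n .
\]
Dividing by $e_{n+1}^2$ and iterating, we get
\[
\frac{\E[Z_n^2]}{e_n^2}=\frac1{e_n}+\frac{\nu}{\mu^2}\sum_{k=t}^{n-1}\frac1{e_k}
\le(1+\nu)\sum_{k\ge t}\frac1{e_k}.
\]
By Cauchy--Schwarz, $\P(Z_n>0)\ge e_n^2/\E[Z_n^2]$. The events $\{Z_n>0\}$ decrease, so letting $n\to\infty$ proves the lemma.
\end{proof}

\end{document}
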